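# Which quasilinear Schrödinger equations are well-posed in Sobolev spaces?

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give necessary and sufficient conditions for a scalar quasilinear Schrödinger equation to be locally well-posed in the unweighted space $H^s(\mathbb R^d)$. The classification covers all semilinear equations, all one-dimensional equations, all equations whose metric has no linear term, and an open dense set of the possible linear terms. In the first three cases the criterion involves only the terms of degree at most two. In the last case arbitrarily small data can trap rays, and well-posedness is equivalent to the existence of an exact symmetrizer, which constrains the nonlinearity at every order. When the criterion fails, a generic datum has no solution on any time interval.

## 1. Introduction

Consider the Cauchy problem
$$iu_t+g^{jk}(u,\nabla u)\,\partial_j\partial_ku+h^{jk}(u,\nabla u)\,\partial_j\partial_k\bar u=F(u,\nabla u),\qquad u(0)=\phi,\tag{1}$$
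for $u:[0,T]\times\mathbb R^d\to\mathbb C$. The coefficients are smooth, not necessarily holomorphic, functions of $U=(z,P)\in\mathbb C\times\mathbb C^d$. The matrices $g,h$ are symmetric, $g$ is real, $g(0)=I$, $h(0)=0$ and $F(0)=0$. Put
$$\mathsf g=g^{jk}\xi_j\xi_k,\qquad \mathsf h=h^{jk}\xi_j\xi_k,$$
and assume ellipticity: $\mathsf g>|\mathsf h|$ for $\xi\ne0$. Let $r=1$ if $g,h$ are independent of $P$, and $r=2$ otherwise. Throughout, fix a real number
$$s>\tfrac d2+r+1.\tag{2}$$

A *solution* is a distributional solution in $L^\infty([0,T];H^s)\cap C([0,T];L^2)$. The problem is *well-posed* on the ball $\|\phi\|_{H^s}<R$ if, for some $T>0$, each such datum has a unique solution on $[0,T]$ and the solution map is continuous into $C([0,T];H^s)$. It is well-posed *for small data* if this holds for some $R$, and *for all data* if it holds for every $R$.

### 1.1 Earlier results

Mizohata [Mi] showed that $iv_t+\Delta v=b\cdot\nabla v$ can be well-posed in $L^2$ only if the integrals of $\operatorname{Re}b$ along rays are bounded. Ichinose [I] extended this to variable metrics. A quadratic nonlinearity can violate this condition at every regularity, and Christ [Chr] proved that $iu_t+u_{xx}=uu_x$ is ill-posed in every $H^s(\mathbb R)$. See [JO] for related results on degenerate equations.

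The general theory therefore assumes decay. Kenig, Ponce and Vega [KPV] solved (1) in weighted spaces. For $h=0$, Marzuola, Metcalfe and Tataru [MMT] used spaces $\ell^1H^s$ in the range (2). They obtained well-posedness in $H^s$ itself for cubic equations; see also [IT, PT]. For large data these theorems assume nontrapping. Some models with an energy structure need neither decay nor nontrapping [BDD].

On the line, Ozawa [O] and Akase [A] replaced decay by boundedness of a primitive. Akase also proved that the nonlinearity $\partial_x(\alpha u^2+\beta|u|^2)$ gives well-posedness in $H^s$, $s\ge1$, when $2\alpha+\bar\beta=0$. This raises the question of exactly which equations are well-posed in $H^s$.

The best answer known to me is due to Kondo and Okamoto [KO1]. They classified **semilinear equations in one dimension**, for $s>5/2$. They also treated the circle [KO2] and proved non-existence for a particular semilinear system [KO3]. The present paper treats higher dimensions and quasilinear equations.

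### 1.2 Main theorem

Up to terms of order zero, the linearization of (1) at a function $\phi$ is
$$iv_t+\partial_j(g^{jk}\partial_kv+h^{jk}\partial_k\bar v)=b\cdot\nabla v+c\cdot\nabla\bar v.$$
With Wirtinger derivatives in $P$ and total derivatives in $x$, the coefficients are
$$\begin{aligned}b^l&=\partial_{P_l}F+\partial_j[g^{jl}]-(\partial_{P_l}g^{jk})\phi_{jk}-(\partial_{P_l}h^{jk})\bar\phi_{jk},\\ c^l&=\partial_{\bar P_l}F+\partial_j[h^{jl}]-(\partial_{\bar P_l}g^{jk})\phi_{jk}-(\partial_{\bar P_l}h^{jk})\bar\phi_{jk}.\end{aligned}$$
Define the Hamiltonian and the growth rate by
$$p=\sqrt{\mathsf g^2-|\mathsf h|^2},\qquad \mu=\frac2p\operatorname{Re}\big(\mathsf g\,b\cdot\xi-\bar{\mathsf h}\,c\cdot\xi\big).\tag{3}$$
Thus $\mu=\mu(U,Q,\xi)$, where $U=(\phi,\nabla\phi)$ and $Q=\nabla^2\phi$. It is real-affine in $Q$, and independent of $Q$ if $r=1$. It is odd and homogeneous of degree one in $\xi$. A subscript $\phi$ denotes the resulting function of $(x,\xi)$.

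A *ray* of $\phi$ is a solution of $\dot x=\partial_\xi p_\phi$, $\dot\xi=-\partial_xp_\phi$ with $\xi\ne0$. Set
$$\mathcal M(\phi)=\sup\int\mu_\phi\,d\tau,$$
where the supremum is over finite arcs of rays. The integral is unchanged by rescaling $\xi$, and changes sign when the ray is reversed.

For a function $W(U,\xi)$, the bracket $\partial_\xi p_\phi\cdot\partial_xW_\phi-\partial_xp_\phi\cdot\partial_\xi W_\phi$ is a function of $(U,Q,\xi)$, denoted $\{p,W\}$. Let $\mu_1$ be the part of the Taylor expansion of $\mu$ at $0$ that is real-linear in $(z,P,Q)$. We use two conditions.

- **(Lin)** $\mu(0,0,\xi)=0$, and $\mu_1(z,P,Q,\xi)=0$ whenever $P\cdot\xi=0$ and $Q\xi=0$.
- **(Sym)** $\mu=\{p,W\}$ for some smooth real $W(U,\xi)$, defined for small $U$ and all $\xi\neq0$, and positively homogeneous of degree zero in $\xi$.

Condition (Lin) involves only the linear and quadratic terms of (1). Condition (Sym) says that $e^{-W}$ is an exact symmetrizer.

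Call (1) **weakly quasilinear** if $d=1$ or $Dg(0)=0$. Call it **genuinely quasilinear** if $d\ge2$ and
$$\text{for each }\xi\ne0\text{ there is }U=(z,P)\text{ with }P\cdot\xi=0\text{ and }D_U\mathsf g(0,\xi)U\neq0.\tag{4}$$
Condition (4) holds for an open dense set of values of $Dg(0)$. Indeed, its failure in a given direction imposes $2d$ independent linear conditions, while the sphere has dimension $d-1$. Every equation invariant under $O(d)$, or under $u\mapsto e^{i\theta}u$, is of one of the two types.

**Theorem 1.** *Let (1) be weakly or genuinely quasilinear. The following are equivalent.*

(a) *The problem is well-posed for small data in $H^s$.*

(b) *The set of data that have a solution on some interval $[0,T]$, $T>0$, is not meager in $H^s$.*

(c) *For some $\varepsilon>0$, $\mathcal M$ is bounded on $\{\phi\in C_c^\infty:\|\phi\|_{H^s}<\varepsilon\}$.*

(d) *Condition (Lin) holds in the weakly quasilinear case, and condition (Sym) holds in the genuinely quasilinear case.*

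*The problem is well-posed for all data if (Lin) holds and either $d=1$ or $(g,h)=(I,0)$. It is also well-posed for all data if (Sym) holds with $W$ defined for all $U$.*

The implications (Sym) ⇒ (a) ⇒ (b) ⇒ (c) are proved for every equation (1). I do not classify the remaining equations, where $d\ge2$, $Dg(0)\ne0$ and (4) fails in some direction.

### 1.3 Explicit consequences

**Corollary 2.** *Let $d\ge1$ and $s>d/2+2$. If*
$$\operatorname{Re}\partial_PF(z,P)=\operatorname{Re}(\kappa P)+O(|z|^2+|P|^2)\quad\text{for some }\kappa\in\mathbb C,$$
*then $iu_t+\Delta u=F(u,\nabla u)$ is well-posed for all data in $H^s(\mathbb R^d)$. Otherwise, only a meager set of data have a solution.*

For $d=1$ this is the criterion of [KO1]. For $d\ge2$, the nonlinearities $\nabla u\cdot\nabla u$ and $|\nabla u|^2$ give well-posed problems, while $(\partial_1u)^2$ and $|\partial_1u|^2$ do not.

**Corollary 3.** *Let $d\ge2$ and $s>d/2+2$. For the equation $iu_t+a(u)\Delta u=F(u,\nabla u)$, with $a>0$ and $a(0)=1$, consider the identity*
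$$\operatorname{Re}\partial_PF(\phi,\nabla\phi)=a(\phi)\nabla[\Phi(\phi)]+S\,\nabla[\log a(\phi)],\tag{5}$$
*where $\Phi$ is a smooth real function and $S$ is a constant real symmetric matrix.*

(i) *If $Da(0)\ne0$, the problem is well-posed for small data if and only if (5) holds for small $(\phi,\nabla\phi)$, for some $\Phi$ and $S$.*

(ii) *If $a,F$ are real-analytic and $a$ is not constant, the problem is well-posed for all data if and only if (5) holds identically, for some $\Phi$ and $S$.*

Here are three examples with $d\ge2$.

1. The equation $iu_t+e^{\operatorname{Re}u}\Delta u=u^n\partial_1u$ has no solution for generic small data, **however large $n$ is**. For $n\ge2$ it becomes well-posed if either nonlinearity is removed, or if $d=1$.
2. The equation $iu_t+e^{\operatorname{Re}u}\Delta u=(\partial_1u)^2$ is well-posed for all data, including trapping data. Its semilinear counterpart is ill-posed.
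3. The cubic equation $iu_t+(1+|u|^2)\Delta u=|u|^2\partial_1u$ is well-posed for small data but not for all data. So the nontrapping hypothesis of the large-data theory cannot be dropped.

### 1.4 Method

Take $g=e^{\operatorname{Re}u}I$ and $h=0$ in the plane, and let $\zeta$ be a cutoff equal to one near zero. The datum $\frac2R(|x|-R)\zeta(|x|-R)$ has norm $O(R^{-1/2})$ and has the circle $|x|=R$ as a closed ray. A high-frequency wave circles such a ray many times, so any nonzero period of $\mu$ causes unbounded amplification.

The main new step, in Section 5, shows that the vanishing of these periods forces (Sym). The statement resembles Livšic's theorem [L]. The proof uses control theory, with the Hessian of the datum as the control.

The combination of wave packets with Baire's theorem follows [KO1]. The diagonalization and the weight in Section 6 adapt ideas of Chihara, Doi, and Kenig–Ponce–Vega [Chi, D, KPV].

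## 2. An energy identity

Write $\|\cdot\|_\sigma$ for the $H^\sigma$ norm. Constants may depend on the equation and on the Sobolev indices. By (2), for some small $\delta>0$,
$$H^s\subset C^{r+1+\delta},\qquad H^{s-1}\subset W^{r,\infty},\qquad H^{s-2}\subset W^{r-1,\infty}.$$

Let $\Gamma^m_\rho$, for $\rho=0,1,2$, consist of the symbols satisfying
$$\|\partial_\xi^\alpha a(\cdot,\xi)\|_{W^{\rho,\infty}}\le C_\alpha|\xi|^{m-|\alpha|}\qquad(|\xi|\ge1/2).$$
For $u\in H^s$, smooth homogeneous functions of $(\nabla^{\le r-1}u,\xi)$, such as $p$, have regularity $\rho=2$. Those of $(\nabla^{\le r}u,\xi)$, such as $\mu$, have $\rho=1$.

Let $T_a$ be Bony's paradifferential operator, defined with real even cutoffs that also remove $|\xi|\le1$. An operator has *order $m$* if it maps $H^\sigma$ to $H^{\sigma-m}$ for every $\sigma$. We use the following standard facts [Me, Chs. 5–6], [BCD, §2.8]. Operator bounds depend on finitely many of the indicated seminorms.

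**(P1)** If $a\in\Gamma^m_0$, then $T_a$ has order $m$. Also $[\partial_j,T_a]=T_{\partial_ja}$ and $\overline{T_av}=T_{\overline{a(x,-\xi)}}\,\bar v$, and $T_1-I$ is smoothing.

**(P2)** Let $a\in\Gamma^m_\rho$ and $a'\in\Gamma^{m'}_\rho$. Modulo operators of orders $m+m'-\rho$ and $m-\rho$ respectively,
$$\begin{aligned}T_aT_{a'}&=T_{aa'},&T_a^*&=T_{a^*}&&(\rho=1),\\ T_aT_{a'}&=T_{aa'-i\partial_\xi a\cdot\partial_xa'},\quad&T_a^*&=T_{a^*-i\partial_x\cdot\partial_\xi a^*}&&(\rho=2).\end{aligned}$$

**(P3)** For $\sigma>0$, non-integer $\rho>0$, and smooth $f$ with $f(0)=0$,
$$\|av-T_av-T_va\|_{\sigma+\rho}\lesssim\|a\|_\sigma\|v\|_{C^\rho},\qquad\|f(U)-T_{Df(U)}U\|_{\sigma+\rho}\le C(\|U\|_{C^\rho})\|U\|_\sigma .$$

**(P4)** If $\rho>|\alpha|$, then $\|(a-T_a)\partial^\alpha v\|_0\lesssim\|a\|_{C^\rho}\|v\|_0$.

Write (1) as $u_t=iN(u)$. Then $\|N(u)\|_{s-2}\le C(\|u\|_s)$. For a function $v$ put $\mathbf v=(v,\bar v)^T$. With coefficients evaluated at $u$, set
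$$\Sigma=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\quad \mathbf H=\begin{pmatrix}\mathsf g&\mathsf h\\\bar{\mathsf h}&\mathsf g\end{pmatrix},\quad\mathbf B=\begin{pmatrix}b\cdot\xi&c\cdot\xi\\\bar c\cdot\xi&\bar b\cdot\xi\end{pmatrix},\quad \mathcal L=\Sigma\,T_{-i\mathbf H-\frac12\partial_x\cdot\partial_\xi\mathbf H+\mathbf B}.$$
Then $\mathcal L\mathbf v=(L_uv,\overline{L_uv})^T$. Here $L_u$ is obtained from $iN'(u)$ by dropping the terms of order zero and replacing products by paraproducts.

**Lemma 4.** *If $\|u\|_s,\|v\|_s\le M$, then*
$$\|iN(u)-L_uu\|_\sigma\le C(M)\|u\|_\sigma\quad(\sigma\ge s),\tag{6}$$
$$\|iN(u+v)-iN(u)-L_uv\|_0\le C(M)\|v\|_0.\tag{7}$$

*Proof.* For (6), work modulo errors of the stated size. By (P3), $F(U)=T_{DF}U$ and
$$g\,\partial^2u=T_g\partial^2u+T_{\partial^2u}(g-I),$$
because $g-I\in H^{\sigma-r+1}$ and $\partial^2u\in C^{r-1+\delta}$. If $r=1$, the last term is an error. If $r=2$, it equals $T_{\partial^2u\,Dg}U$ by (P3) and (P2). The term containing $h$ is treated in the same way. The sum is $-iL_uu$.

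For (7), (P4) bounds $iN'(u)v-L_uv$. The Taylor remainder $N(u+v)-N(u)-N'(u)v$ is pointwise at most
$$C\big(|\nabla^{\le1}v|^2+|\nabla^{\le r-1}v|\,|\nabla^2v|\big).$$
The Gagliardo–Nirenberg inequalities give
$$\|\nabla v\|_{L^4}^2\lesssim\|v\|_0\|\nabla^2v\|_{L^\infty},\qquad \|\nabla v\|_{L^3}\|\nabla^2v\|_{L^6}\lesssim\|v\|_0\|\nabla^3v\|_{L^\infty}.$$
The second is needed only when $r=2$. This proves (7). ∎

Define the row vectors
$$\ell_0=\frac{(\mathsf g+p,\ \mathsf h)}{\sqrt{2p(\mathsf g+p)}},\qquad\ell_0'=\frac{(\bar{\mathsf h},\ \mathsf g+p)}{\sqrt{2p(\mathsf g+p)}}.$$
They satisfy $\ell_0\Sigma\mathbf H=p\ell_0$, $\ell_0'\Sigma\mathbf H=-p\ell_0'$ and $\ell_0\Sigma\ell_0^*=1$. The matrix with these rows has determinant one. Write $\equiv$ for equality modulo operators of order zero with bounds $C(\|u\|_s)$.

**Lemma 5.** *There are a row vector $\ell_1$ and a scalar $m$, smooth in $(\nabla^{\le r}u,\xi)$ and homogeneous of degrees $-1$ and $1$, such that $\ell=\ell_0+\ell_1$ and $K=-iT_p+T_m$ satisfy*
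$$T_\ell\mathcal L\equiv KT_\ell,\qquad K+K^*\equiv T_\mu .$$

*Proof.* By (P2), $T_{\ell_0}\mathcal L+iT_pT_{\ell_0}\equiv T_\varrho$, where $\varrho$ is a smooth function of $(\nabla^{\le r}u,\xi)$ of degree one. Write $\varrho=m\ell_0+m'\ell_0'$ and take $\ell_1=im'\ell_0'/(2p)$. Then
$$T_{\ell_1}\mathcal L+iT_pT_{\ell_1}\equiv T_{2ip\ell_1}=-T_{m'\ell_0'},$$
which gives the first claim.

Next, (P2) gives $\mathcal L\Sigma+\Sigma\mathcal L^*\equiv\Sigma T_{\mathbf B+\mathbf B^*}\Sigma$. Multiply by $T_\ell$ on the left and by $T_\ell^*$ on the right. With $J=T_\ell\Sigma T_\ell^*$, we obtain
$$KJ+JK^*\equiv T_{2\operatorname{Re}(\ell_0\Sigma\mathbf B\Sigma\ell_0^*)}=T_\mu.$$
The last equality follows from $(\mathsf g+p)^2+|\mathsf h|^2=2\mathsf g(\mathsf g+p)$. Finally, $J=I+T_\gamma$ modulo order $-2$, for a scalar $\gamma\in\Gamma^{-1}_1$. Since $KT_\gamma+T_\gamma K^*\equiv T_{-ip\gamma+i\gamma p}=0$, the second claim follows. ∎

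Now let $\|u\|_{L^\infty H^s}\le M$ and $u_t\in L^1H^{s-2}$, and suppose that
$$v_t+\nu\Delta^2v=L_uv+f,\qquad 0\le\nu\le1,\qquad\|f\|_\sigma\le C(M)\|v\|_\sigma.\tag{8}$$

**Lemma 6.** *Let $q(t)$ be real and bounded in $\Gamma^\sigma_2$, with $q_t\in L^1\Gamma^\sigma_0$. Put $w=T_\ell\mathbf v$ and $y=T_qw$. Then*
$$\frac d{dt}\|y\|_0^2+2\nu\|\Delta y\|_0^2=2\operatorname{Re}\big\langle T_{q_t+\{p,q\}+\mu q/2}\,w,\ y\big\rangle+\mathcal E,\tag{9}$$
*where*
$$|\mathcal E|\le C(1+\|u_t\|_{s-2})\|v\|_\sigma^2+C\nu\|v\|_{\sigma+1}\|v\|_{\sigma+2}.$$
*The constant depends on $M$ and the bounds for $q$, but not on $q_t$.*

We use this lemma in three situations: $u,v$ are smooth; or $\nu=\sigma=0$ and $v\in L^\infty H^2$; or $\nu=0$, $v\in L^\infty H^\sigma$ and $q$ has bounded $\xi$-support. In each, $y\in W^{1,1}_tL^2\cap L^\infty_tH^2$, which justifies the computation.

*Proof.* By the chain rule, $\partial_t\ell_0\in\Gamma^0_0$ with seminorms $O(\|u_t\|_{s-2})$. Moving one derivative off $\nabla^ru_t$ gives $\partial_t\ell_1=k_0+\sum_j\partial_jk_j$, with $k_j\in\Gamma_0^{-1}$ of the same size. For nonsmooth $u$ this identity follows by mollifying in $x$. By (P1), $\partial_tT_\ell$ has order zero and norm $O(\|u_t\|_{s-2})$.

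By (P2), $[T_q,K]-T_{\{p,q\}}$ has order $\sigma$, and $Z=[\Delta^2,T_qT_\ell]$ has order $\sigma+3$. Lemma 5 therefore gives
$$y_t+\nu\Delta^2y=Ky+T_{q_t+\{p,q\}}w+\nu Z\mathbf v+O_{L^2}\big((1+\|u_t\|_{s-2})\|v\|_\sigma\big).$$
Pair with $y$. Use $K+K^*\equiv T_\mu$, the fact that $T_\mu T_q-T_{\mu q}$ has order $\sigma$, and $|\langle Z\mathbf v,y\rangle|\le\|Z\mathbf v\|_{-2}\|y\|_2$. ∎

## 3. Existence forces Mizohata's condition

**Proposition 7.** *Let $\phi\in C_c^\infty$. Suppose every datum within $H^s$-distance $\varepsilon$ of $\phi$ has a solution on $[0,T]$ with $\|u\|_{L^\infty H^s}\le M$. Then $e^{\mathcal M(\phi)/2}\le C(M)/\varepsilon$.*

*Proof.* Take a ray on $[0,\tau_*]$ starting at $(x_0,\xi_0)$ with $|\xi_0|=1$, and put $\mathcal I=\int\mu_\phi\,d\tau$. Conservation of $p_\phi$ gives $|\xi|\approx1$ on the ray, with constants depending only on $M$. Solve
$$\partial_\tau\Theta+\{p_\phi,\Theta\}+\tfrac12\mu_\phi\Theta=0,$$
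where $\Theta(0)\in C_c^\infty$ takes values in $[0,1]$ and equals one near $(x_0,\xi_0)$. If its support is small enough, then $|\Theta(\tau_*)|\le2e^{-\mathcal I/2}$, and $|\xi|\approx1$ on the support of $\Theta$.

Choose $\chi\in C_c^\infty$ with $\|\chi\|_0=1$, supported where $\Theta(0,x,\xi_0)=1$. For large $\lambda$, the datum
$$\phi+\tfrac\varepsilon2\lambda^{-s}\chi(x)e^{i\lambda x\cdot\xi_0}$$
has a solution $u$ bounded by $M$. For $0\le t\le\tau_*/\lambda$ we have $\|u(t)-\phi\|_{s-2}=O(\lambda^{-1})$. By interpolation,
$$\|u(t)-\phi\|_{W^{r,\infty}}=O(\lambda^{-1/2}).\tag{10}$$
Here and below, $O$-constants may depend on the ray.

By (6), Lemma 6 applies with $v=u$, $\sigma=s$, $\nu=0$ and $q=\lambda^s\Theta(\lambda t,x,\xi/\lambda)$. This symbol is bounded in $\Gamma^s_2$ uniformly in $\lambda$. By the transport equation and (10),
$$q_t+\{p_u,q\}+\tfrac12\mu_uq=\{p_u-p_\phi,q\}+\tfrac12(\mu_u-\mu_\phi)q=O(\lambda^{1/2})\quad\text{in }\Gamma^s_0.$$
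Integrating (9) gives
$$\|y(\tau_*/\lambda)\|_0^2-\|y(0)\|_0^2=O(\lambda^{-1/2}).\tag{11}$$

Since $q=O(\lambda^{-1})$ in $\Gamma_1^{s+1}$, (P2) gives $y=T_{q\ell_0}\mathbf u+o(1)$ in $L^2$. By (10) we may evaluate $\ell_0$ at $\phi$. The symbol is then smooth and compactly supported in $x$, so removing the paradifferential cutoff costs $O(\lambda^{-\infty})$. Hence
$$y(t)=\lambda^s(\Theta\,\ell_{0,\phi})(\lambda t,x,D/\lambda)\,\mathbf u(t)+o(1).$$

At $t=0$ only the packet at frequency $\lambda\xi_0$ contributes. The first entry of $\ell_0$ is at least one, so $\liminf\|y(0)\|_0\ge\varepsilon/2$.

For $a\in C_c^\infty(\mathbb R^{2d})$ one has $\limsup_{\lambda\to\infty}\|a(x,D/\lambda)\|_{L^2\to L^2}\le C\sup|a|$; see [Z, Chs. 4–5]. Apply this to the symbol $|\xi|^{-s}\Theta(\tau_*)\ell_{0,\phi}$, acting on $|D|^s\mathbf u$. We get
$$\limsup\|y(\tau_*/\lambda)\|_0\le C(M)e^{-\mathcal I/2}.$$
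Together with (11), this proves the proposition. ∎

**Proof that (a) ⇒ (b) ⇒ (c).** The first implication is Baire's theorem.

For the second, let $E_n$ be the set of data having a solution on $[0,1/n]$ with $\|u\|_{L^\infty H^s}\le n$. Such solutions are uniformly Lipschitz in time with values in $H^{s-2}$. By Arzelà–Ascoli, any sequence of them has a subsequence converging locally uniformly with two spatial derivatives. The limit is again such a solution, so $E_n$ is closed.

If (b) holds, some $E_n$ contains a ball $B(\phi_0,2\varepsilon)$ with $\phi_0\in C_c^\infty$. By Proposition 7, $\mathcal M\le C$ on $C_c^\infty\cap B(\phi_0,\varepsilon)$.

Let $\phi\in C_c^\infty$ with $\|\phi\|_s<\varepsilon$, and take a finite arc of a ray of $\phi$. Translate both until the arc misses $\operatorname{supp}\phi_0$. The arc is then part of a ray of $\phi_0+\phi$, with the same integral. Thus $\mathcal M(\phi)\le C$. ∎

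## 4. Weakly quasilinear equations: (c) implies (Lin)

Finiteness of $\mathcal M(0)$ gives $\mu(0,0,\xi)=0$. Fix a unit vector $\omega$, write $x=x_1\omega+x'$ with $x'\perp\omega$, and let $P\cdot\omega=0$ and $Q\omega=0$. Take successively
$$\psi=z,\qquad\psi=P\cdot x',\qquad\psi=\tfrac12Qx'\cdot x'.$$
Put $\phi=\delta\,\psi(x')\,\zeta\big((\delta x_1,x')/R\big)$, where $\zeta\in C_c^\infty$ equals one on the unit ball. Then $\|\phi\|_s=O_R(\delta^{1/2})$.

Fix $\Lambda>0$, and follow the ray from $(0,\omega)$ for $0\le\tau\le\Lambda/\delta$. We claim that, while it stays in $\{\zeta=1\}$,
$$|x'|+\delta^{-1}|\xi-\omega|\le C_\Lambda.\tag{12}$$

- In the first case, $\xi=\omega$ and $\dot x=2\omega+O(\delta)$.
- The other cases occur only for $d\ge2$, so $p-|\xi|^2$ vanishes to second order at $U=0$. In the second case put $\beta=1+|x'|+|\xi-\omega|/\delta$. Then $|U|\lesssim\delta\beta$ and $|\nabla U|\lesssim\delta$. Hence $\dot\beta\le C\delta\beta$ while $\delta\beta\le1/2$, and Gronwall's inequality applies.
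- In the third case, $U=0$ on the axis $x'=0$, so the axis is the ray.

This proves (12). For $R=R(\Lambda)$ large and $\delta$ small, the ray therefore stays in $\{\zeta=1\}$.

As $\delta\to0$, the integral of $\mu_\phi$ in the first case tends to $\Lambda\mu_1(z,0,0,\omega)$. Since $\Lambda$ is arbitrary, (c) forces $\mu_1(z,0,0,\omega)=0$ for all $z$. Given this, the limits in the other two cases are $\Lambda\mu_1(0,P,0,\omega)$ and $\Lambda\mu_1(0,0,Q,\omega)$. They vanish for the same reason. ∎

## 5. Genuinely quasilinear equations: (c) implies (Sym)

**Proposition 8.** *Let (1) be genuinely quasilinear. Suppose that, for some $\varepsilon>0$, we have $\oint\mu_\phi\,d\tau=0$ on every closed ray of every $\phi\in C_c^\infty$ with $\|\phi\|_s<\varepsilon$. Then, for small $U$,*
$$\mu=\{p,W\}+k\cdot\partial_\xi p,$$
*where $k\in\mathbb R^d$ is constant and $W(U,\xi)$ is smooth, real and homogeneous of degree zero.*

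Condition (c) implies the hypothesis, since a closed ray can be traversed repeatedly in either direction. It also gives $2k\cdot\xi=\mu(0,0,\xi)=0$. So the proposition proves (c) ⇒ (Sym).

*Proof.* Let $\mathcal Y=\mathbb R^d\times\mathbb C^{1+d}\times S^{d-1}$, with points $Y=(x,U,\omega)$. For a complex symmetric matrix $Q$, define the vector field $X_Q$ on $\mathcal Y$ by
$$\dot x=\partial_\xi p(U,\omega),\quad\dot z=P\cdot\dot x,\quad\dot P=Q\dot x,\quad\dot\omega\cdot e=-D_Up(U,\omega)(P\cdot e,\,Qe)\quad(e\perp\omega).\tag{13}$$
A *trajectory* is a solution of (13) with a smooth control $Q(t)$. Its *cost* is $\int\mu(U,Q,\omega)\,dt$.

Suppose that $(\phi,\nabla\phi,\nabla^2\phi)(x(t))=(z,P,Q)(t)$ along a trajectory. Then the trajectory is a ray of $\phi$, written in the variables $\omega=\xi/|\xi|$ and $dt=|\xi|\,d\tau$. Its cost is $\int\mu_\phi\,d\tau$. Also, $X_QW=\{p,W\}$ on $|\xi|=1$ whenever $W(U,\xi)$ has degree zero.

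The fields $X_Q$ are affine in $Q$ and invariant under translations in $x$. The trajectories $Y^0(t)=(x_0+2t\omega,0,\omega)$, with $Q=0$, are called *straight*.

**Step 1: the rank condition.** Let $G=D_U\mathsf g(0,\omega)=D_Up(0,\omega)$. The linearization of (13) along a straight trajectory, in variables $(x,z,P,\eta)$ with $\eta\perp\omega$, is
$$\dot x=2\eta+E(z,P),\quad\dot z=2P\cdot\omega,\quad\dot P=2Q\omega,\quad\dot\eta\cdot e=-G(P\cdot e,Qe),$$
where $E$ is real-linear. Write this as $\dot Y=\mathsf AY+\mathsf BQ$. The matrix $\mathsf A$ is nilpotent, and it annihilates $X_0=(2\omega,0,0,0)$.

We claim that $X_0$ and the vectors $\mathsf A^j\mathsf BQ$ span the tangent space. Their span is $\mathsf A$-invariant. If it were proper, nilpotence would give a nonzero real functional
$$\theta\cdot x+\vartheta(z,P)+e\cdot\eta,\qquad e\perp\omega,$$
that annihilates $X_0$ and the ranges of $\mathsf A$ and $\mathsf B$. Thus $\theta\perp\omega$, and identically
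$$2\theta\cdot\eta+\theta\cdot E(z,P)+2\vartheta(P\cdot\omega,Q\omega)-G(P\cdot e,Qe)=0.$$
Varying $\eta$ gives $\theta=0$. Now restrict to $P\cdot\omega=0$ and $Q\omega=0$. If $e\ne0$, then $(P\cdot e,Qe)$ ranges over all $(z',P')$ with $P'\cdot\omega=0$, which contradicts (4). Hence $e=0$, and then $\vartheta=0$. This proves the claim.

By translation invariance, the bracket $\operatorname{ad}_{X_0}^j(X_Q-X_0)$ equals $(-\mathsf A)^j\mathsf BQ$ at $U=0$. By compactness of the sphere, the fields $X_Q$ and their brackets therefore span $T\mathcal Y$ wherever $|U|$ is small.

**Step 2: links.** Fix an integer $n\ge s$. Consider the endpoint of a trajectory as a function of its control in $C_c^\infty((0,1/2))$ and of its duration. At a straight trajectory of duration one, the derivative is
$$(Q,\delta T)\mapsto\int_0^{1/2}e^{(1-t)\mathsf A}\mathsf BQ(t)\,dt+\delta T\,X_0.$$
By Step 1 this map is onto, and it remains onto on a finite-dimensional subspace.

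The implicit function theorem and compactness of the sphere now give the following. If $Y,Y'$ lie within a small distance $\delta$ of $Y^0(0),Y^0(1)$, there is a trajectory from $Y$ to $Y'$ of duration $1+O(\delta)$. Its control vanishes near both ends and is $O(\delta)$ in $C^n$. The constants are uniform over straight trajectories $Y^0$. For fixed $Y^0$, this *link* can be chosen to depend smoothly on $(Y,Y')$.

**Step 3: the cost is locally independent of the path.** Fix $Y^0(t)=(2t\omega_0,0,\omega_0)$. Call a trajectory from $Y^0(-1)$ to $Y^0(2)$ *$\delta$-small* if its duration is within $\delta$ of $3$, its control vanishes near both ends, and $\|Q\|_{C^n}\le\delta$. We claim that, for small $\delta$, all such trajectories have the same cost.

Complete the segment $[-2\omega_0,4\omega_0]$ to a planar stadium, by adding two semicircles of large radius $R$, with $\pi R\in\mathbb N$, and a parallel segment. Mark points at arclength spacing $2$ on the added part. Lift each marked point $x$ to $(x,0,\text{unit tangent})\in\mathcal Y$. By Step 2, consecutive lifts are joined by links of size $O(1/R)$. These $O(R)$ links form a return path from $Y^0(2)$ to $Y^0(-1)$.

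Follow a $\delta$-small trajectory by this return path. The result is a closed trajectory with smooth periodic control. The function $\kappa(t)=|U(t)|+\sum_{j\le n}|Q^{(j)}(t)|$ satisfies
$$\sup\kappa\lesssim\delta+R^{-1},\qquad\oint\kappa^2\,dt\lesssim\delta^2+R^{-1}.\tag{14}$$
By (13), $\dot x=2\omega+O(\kappa)$, and the derivatives of $U$, $\omega$ and $\dot x$ of orders $1,\dots,n$ are $O(\kappa)$. After a change of time with slope close to one, $x(t)$ is within $O(\delta+R^{-1})$ of the stadium traversed at speed two.

The normal discs of radius one to this curve are pairwise disjoint. Indeed, if two of them contain a point $x$, their centers are within distance two. Since the curve follows the stadium, their parameters differ by a bounded amount, modulo the period. On such an interval, $t\mapsto(x-x(t))\cdot\dot x(t)$ has derivative $-4+O(\sup\kappa)$, so it has only one zero. The same formula shows that the parameter $t(x)$ of the disc through $x$ is smooth, with uniformly bounded derivatives of orders $1,\dots,n$.

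Let $\zeta\in C_c^\infty(B(0,1))$ equal one near zero. Define
$$J_t(x)=z(t)+P(t)\cdot(x-x(t))+\tfrac12Q(t)(x-x(t))\cdot(x-x(t)),$$
$$\phi(x)=\zeta(x-x(t))\,J_t(x)\big|_{t=t(x)},$$
and extend $\phi$ by zero outside the tube. The equations for $\dot z$ and $\dot P$ give
$$\partial_tJ_t(x)=\tfrac12\dot Q(t)(x-x(t))\cdot(x-x(t)).$$
Hence $\phi(x)-J_{t_0}(x)=O(|x-x(t_0)|^3)$ for each $t_0$. So $\phi$ has the 2-jet $(z,P,Q)$ along the curve, and our trajectory is a closed ray of $\phi$.

Moreover, $|\partial^\alpha\phi(x)|\lesssim\kappa(t(x))$ for $|\alpha|\le n$. By (14), $\|\phi\|_n^2\lesssim\delta^2+R^{-1}$. For $R$ large and $\delta$ small, the hypothesis shows that the total cost is zero. The return path does not depend on the $\delta$-small trajectory, so the claim follows.

**Step 4: local primitives.** Every $Y$ near $Y^0([0,1])$ is uniquely of the form $e^{tX_0}Y'$, with $Y'$ near $Y^0(0)$ in the hypersurface $\{x\cdot\omega_0=0\}$. Let $V(Y)$ be the cost of the link from $Y^0(-1)$ to $Y'$, plus the signed cost of the $X_0$-flow from $Y'$ to $Y$. Then $V$ is smooth and $X_0V=\mu|_{Q=0}$. Consequently
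$$\mu-X_QV=\mathcal R(Y)Q,$$
with $\mathcal R(Y)$ real-linear in $Q$.

Fix such a point $Y'$ and any $Q\in C_c^\infty((0,1))$. Let $Y_\epsilon(t)$ be the trajectory from $Y'$ with control $\epsilon Q$. We have two paths from $Y^0(-1)$ to $Y_\epsilon(1)$. One is the link to $Y'$ followed by $Y_\epsilon$. The other is the path defining $V(Y_\epsilon(1))$. Append to both the same link to $Y^0(2)$.

If $\epsilon$ is small and $Y'$ is close to $Y^0(0)$, both paths are $\delta$-small. Step 3 gives
$$V(Y')+\operatorname{cost}(Y_\epsilon)=V(Y_\epsilon(1)),\qquad\text{that is,}\qquad\int_0^1\mathcal R(Y_\epsilon(t))Q(t)\,dt=0.$$
Let $\epsilon\to0$. Since $Q$ is arbitrary, $\mathcal R(e^{tX_0}Y')=0$ for $0<t<1$. Thus, near $Y^0(1/2)$,
$$X_QV=\mu\quad\text{for every }Q.\tag{15}$$

**Step 5: patching.** By translation invariance and compactness, (15) is locally solvable on $\mathbb R^d\times B\times S^{d-1}$, where $B$ is a small ball about $U=0$. The difference of two local solutions is annihilated by all $X_Q$ and their brackets. By Step 1 it is locally constant.

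The differentials $dV$ therefore patch to a closed, translation-invariant one-form $\alpha$ with $\alpha(X_Q)=\mu$. By Cartan's formula, the functions $\alpha(\partial_{x_j})$ are constant. Hence $\alpha=k\cdot dx+\alpha'$, where $\alpha'$ is a closed form on $B\times S^{d-1}$.

If $d\ge3$, then $\alpha'$ is exact. If $d=2$, take a closed trajectory from Step 3 with $U$ in $B$. Its direction $\omega$ winds once around the circle, and $\oint\alpha'=\oint\alpha$ is its cost, which is zero. So $\alpha'$ is exact in this case too. Writing $\alpha'=dW$ completes the proof. ∎

## 6. Well-posedness

Assume that (Sym) holds, or that (1) is weakly quasilinear and (Lin) holds. The *large-data cases* are those listed at the end of Theorem 1.

If $r=1$, the function $W$ in (Sym) or in Proposition 8 is independent of $P$. Indeed, the only term of the identity that contains $Q$ is $D_PW(Q\,\partial_\xi p)$, and $Q\,\partial_\xi p$ ranges over $\mathbb C^d$.

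### 6.1 The linear estimate

Let $T\le1$ and $\|u\|_{L^\infty H^s}\le M$. Let $A>0$ satisfy
$$\|u(0)\|_{s-1}^2+2\int_0^T\|u\|_s\|u_t\|_{s-2}\,dt\le A^2.\tag{16}$$
Then $\|u(t)\|_{s-1}\le A$. Except in the large-data cases, assume that $A$ is sufficiently small.

**Lemma 9.** *There are real symbols $\mathcal W,\theta_1,\dots,\theta_d$ such that*
$$\{p_u,\mathcal W\}-\mu_u=\sum_j\theta_j^2.$$
*The symbol $\mathcal W$ is bounded by $C(A)$ in $\Gamma^0_1$ and by $C(A,M)$ in $\Gamma^0_2$. Its time derivative is $O(\|u_t\|_{s-2})$ in $\Gamma^0_0$. The $\theta_j$ are bounded by $C(A,M)$ in $\Gamma_1^{1/2}$.*

*Proof.* Under (Sym), take $\mathcal W=W_u$ and $\theta_j=0$.

Now assume (Lin). The map $(z,P,Q)\mapsto(2P\cdot\xi,2Q\xi)$ is onto $\mathbb C^{1+d}$. Hence $\mu_1=W_1(2P\cdot\xi,2Q\xi,\xi)$ for a unique $W_1(U,\xi)$ that is real-linear in $U$. This function is smooth, has degree zero in $\xi$, and is independent of $P$ if $r=1$. By construction,
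$$e_0=\{p,W_1\}-\mu$$
is a smooth function of $(\nabla^{\le r}u,\xi)$ that vanishes to second order at $\nabla^{\le r}u=0$.

For $a\in\mathbb R$ put
$$\rho_j(a)=Ae^{-|a|}+\sup\{|\nabla^{\le r}u(t,x)|:0\le t\le T,\ x_j=a\}.$$
These functions are positive and Lipschitz, with constant $C(A+M)$. Let $\chi_n$, $n\in\mathbb Z^d$, be the translates of a cutoff equal to one on the unit cube. Recall that $\sum_n\|\chi_nf\|_\sigma^2\lesssim\|f\|_\sigma^2$ for $\sigma\ge0$. Thus
$$\sum_n\sup_t\|\chi_nu\|_{s-1}^2\le\sum_n\Big(\|\chi_nu(0)\|_{s-1}^2+2\int_0^T\|\chi_nu\|_s\|\chi_nu_t\|_{s-2}\,dt\Big)\lesssim A^2.$$
Sobolev embedding gives $\|\rho_j\|_{L^2}+\|\rho_j\|_{L^\infty}\lesssim A$. Set
$$\Psi=\sum_j\frac{\xi_j}{|\xi|}\int_{-\infty}^{x_j}\rho_j^2,\qquad\mathcal W=(W_1)_u+\Lambda\Psi,$$
with $\Lambda=\Lambda(A)$ large. Since $\Psi$ is independent of time, $\mathcal W$ has the stated bounds. Writing $\rho_j=\rho_j(x_j)$, we have
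$$\{p,\mathcal W\}-\mu=\sum_j\frac{\xi_j^2}{|\xi|^2}e_j,\qquad e_j=2\Lambda\rho_j^2|\xi|+\Lambda\{p-|\xi|^2,\Psi\}+e_0.$$

We have $|e_0|\le C(A)\rho_j^2|\xi|$ for each $j$. The middle term is handled as follows.

- If $(g,h)=(I,0)$, it vanishes.
- If $Dg(0)=0$ and $A\le1$, it is $O(\Lambda A^2\rho_j^2|\xi|)$. For small $A$ it is absorbed by the first term.
- If $d=1$, the first two terms sum to $\Lambda\rho_1^2|\partial_\xi p|\ge c(A)\Lambda\rho_1^2|\xi|$.

In each case we can choose $\Lambda$ so that $e_j\ge\rho_j^2|\xi|$. The same formulas give
$$|\partial_\xi^\alpha e_j|\le C_\alpha\rho_j^2|\xi|^{1-|\alpha|},\qquad|\partial_x\partial_\xi^\alpha e_j|\le C_\alpha\rho_j|\xi|^{1-|\alpha|},$$
with $C_\alpha=C_\alpha(A,M)$. By the chain rule, $\sqrt{e_j}$ is bounded in $\Gamma_1^{1/2}$. Take $\theta_j=\xi_j\sqrt{e_j}/|\xi|$. ∎

**Proposition 10.** *Solutions of (8), with the regularity required in Lemma 6, satisfy*
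$$\sup_t\|v\|_\sigma^2+\nu\int_0^T\|v\|_{\sigma+2}^2\,dt\le C(A)\,e^{C(A,M)(T+\|u_t\|_{L^1H^{s-2}})}\,\|v(0)\|_\sigma^2.\tag{17}$$

*Proof.* Use Lemma 6 with $q=p^{\sigma/2}e^{-\mathcal W/2}$. Up to an operator of order $-1$ applied to $\mathbf v$, the function $T_{1/q}y$ equals $T_{\ell_0}\mathbf v$, whose conjugate is $T_{\ell_0'}\mathbf v$. Invert the matrix with rows $\ell_0,\ell_0'$, and use (P2) and interpolation. With $E=\|y\|_0^2+\|v\|_{\sigma-2}^2$, this gives
$$E\approx\|v\|_\sigma^2,\qquad\|v\|_{\sigma+2}^2\lesssim\|\Delta y\|_0^2+E.$$
These constants depend only on $A$. They use only the $\Gamma_1$ seminorms of $q^{\pm1},\ell_0,\ell_0'$ and the $\Gamma_0$ seminorms of $\ell_1$.

By Lemma 9, $\{p,q\}+\mu q/2=-\frac12q\sum_j\theta_j^2$. By (P2), $T_{q\theta_j^2}-T_{\theta_j}^*T_{\theta_j}T_q$ has order $\sigma$. So the main term in (9) equals
$$-\sum_j\|T_{\theta_j}y\|_0^2+O\big((1+\|u_t\|_{s-2})E\big).$$
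By interpolation, the viscous error is at most $\nu\|\Delta y\|_0^2+CE$. Equation (8) directly gives $\frac d{dt}\|v\|_{\sigma-2}^2\le CE$. Therefore
$$E'+\nu\|\Delta y\|_0^2\le C(A,M)(1+\|u_t\|_{s-2})E,$$
and Gronwall's inequality gives (17). ∎

### 6.2 Construction of the flow

Fix $R>0$, small unless we are in a large-data case, and put $A=2R$.

**Smooth data.** Let $\phi\in H^\infty$ with $\|\phi\|_s<R$. For $0<\nu\le1$, solve
$$u_t+\nu\Delta^2u=iN(u),\qquad u(0)=\phi.$$
The map $N:H^s\to H^{s-2}$ is Lipschitz on bounded sets, and $\|e^{-\nu t\Delta^2}\|_{H^{s-2}\to H^s}\lesssim1+(\nu t)^{-1/2}$. The contraction principle gives a solution. It is smooth and continues as long as its $H^s$ norm is bounded.

Let $C_0\ge1$ bound the constant $C(A)$ in (17) for $\sigma=s$, and put $M^2=4C_0R^2$. Suppose that on $[0,T']$, with $T'\le T$,
$$\sup_t\|u\|_s^2+\nu\int\|u\|_{s+2}^2\,dt\le M^2.$$
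Then $\|u_t\|_{L^2H^{s-2}}\le C(M)$, so $\|u_t\|_{L^1H^{s-2}}\le C(M)T^{1/2}$. For $T=T(R)$ small, (16) holds, and (6) and (17) improve the bound to $M^2/2$. By continuity in $T'$, the solution exists on $[0,T]$ uniformly in $\nu$. Applying (6) and (17) again gives
$$\|u\|_{L^\infty H^\sigma}\le C(R,\sigma)\|\phi\|_\sigma\qquad(\sigma\ge s).\tag{18}$$

Let $\nu\to0$ and use compactness as in Section 3. We obtain a solution $u\in C([0,T];H^\infty)$ of (1), bounded by $M$ in $H^s$ and satisfying (18).

**Differences.** Every solution $u$ on $[0,T]$ with $\|u(0)\|_s<R$ and $\|u\|_{L^\infty H^s}\le M$ satisfies (16). Let $\tilde u$ be any other solution. By (7) and (17) with $\sigma=\nu=0$,
$$\|\tilde u-u\|_{L^\infty L^2}\le C\|\tilde u(0)-u(0)\|_0,\tag{19}$$
where $C$ depends on $R$ and $\|\tilde u\|_{L^\infty H^s}$.

**General data.** We use the Bona–Smith argument [BS] in the frequency-envelope form of Tao [T]. Let $\|\phi\|_s<R$, let $\phi_n=\mathbf 1_{|D|\le2^n}\phi$, and let $u_n$ be the corresponding smooth solutions. Put $\gamma_n=2^{-n}\|\phi_{n+1}\|_{s+1}$. By Plancherel's theorem, $\phi\mapsto(\gamma_n)$ is Lipschitz from $H^s$ to $\ell^2$. By (18) and (19),
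$$\|u_{n+1}-u_n\|_{L^\infty L^2}\lesssim2^{-ns}\gamma_n,\qquad\|u_{n+1}-u_n\|_{L^\infty H^{s+1}}\lesssim2^n\gamma_n.$$
The part of $u_{n+1}-u_n$ at frequency $2^j$ therefore has $H^s$ norm $O(2^{-|j-n|}\gamma_n)$. Young's inequality gives, for $m>n$,
$$\|u_m-u_n\|_{L^\infty H^s}^2\lesssim\sum_{l\ge n}\gamma_l^2.$$

Thus $u_n$ converges in $C([0,T];H^s)$ to a solution, uniformly for $\phi$ in compact subsets of the ball. This solution is unique by (19). Each map $\phi\mapsto u_n$ is continuous into $C([0,T];H^s)$, by (18), (19) and interpolation. Hence so is the limit.

This proves (d) ⇒ (a) and the large-data assertions, and completes the proof of Theorem 1. ∎

## 7. Proofs of the corollaries

**Corollary 2.** Here $\mu=2\xi\cdot\operatorname{Re}\partial_PF$. Its linear part has the form $2\xi\cdot\operatorname{Re}(\alpha z+BP)$, with $\alpha\in\mathbb C^d$ and $B$ a complex matrix. Condition (Lin) says that $\operatorname{Re}\partial_PF(0)=0$, that $\alpha=0$, and that $\xi\cdot BP=0$ whenever $\xi\cdot P=0$. The last statement means that every nonzero real vector is an eigenvector of $B^T$. This is equivalent to $B=\kappa I$. ∎

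**Corollary 3.** Here $p=a|\xi|^2$ and $\mu=2\xi\cdot(\operatorname{Re}\partial_PF+\nabla[a])$. If
$$W=\Phi(z)+\log a(z)-\frac{S\xi\cdot\xi}{p},\tag{20}$$
then
$$\{p,W\}=2\xi\cdot\big(a\nabla[\Phi]+\nabla[a]+S\nabla[\log a]\big).$$
So (5) implies (Sym), locally or globally. This proves sufficiency in both parts.

For necessity, we first work near a point where $Da\ne0$. We show that a function $W(z,\xi)$ of degree zero must have the form (20) if $\{p,W\}$ is linear in $\xi$. Use local real coordinates $z_1=\log a$ and $z_2$, and put $\eta_i=\nabla[z_i(\phi)]$. Then
$$a^{-1}\{p,W\}=\eta_1\cdot\big(2W_{z_1}\xi-|\xi|^2\partial_\xi W\big)+2W_{z_2}\,\eta_2\cdot\xi.$$
Linearity in $\xi$ forces $W_{z_2}$ to be independent of $\xi$. It also gives $2W_{z_1}\xi-|\xi|^2\partial_\xi W=2B(z)\xi$ for a real matrix $B$. On the unit sphere this reads
$$W_{z_1}=B\omega\cdot\omega,\qquad d_\omega W=-2B\omega\cdot d\omega.$$
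Integrating around great circles shows that $B$ is symmetric. Hence $W=f(z)-B^\circ\omega\cdot\omega$, where $B^\circ$ is the trace-free part of $B$. The conditions on $W_{z_1}$ and $W_{z_2}$ give $\partial_{z_1}B^\circ=-B^\circ$ and $\partial_{z_2}B^\circ=0$. Thus $B^\circ=S/a$ with $S$ constant, which is (20). Part (i) now follows from Theorem 1.

For (ii), suppose the problem is well-posed for all data. Proposition 7 gives $\mathcal M(\phi)<\infty$ for every $\phi\in C_c^\infty$. Choose $z_0$ with $Da(z_0)\ne0$, and consider the genuinely quasilinear equation with coefficients
$$\frac{a(z_0+z)}{a(z_0)},\qquad\frac{F(z_0+z,P)-F(z_0,0)}{a(z_0)}.$$
Take a closed ray of $\psi\in C_c^\infty$ for this equation. Up to parametrization, it is a closed ray for the original equation, for any $\phi\in C_c^\infty$ equal to $z_0+\psi$ on a large ball. The integral of $\mu$ around it therefore vanishes.

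Proposition 8 and the preceding computation give, near $(z_0,0)$,
$$a^{-1}\big(\operatorname{Re}\partial_PF-S\nabla[\log a]\big)=k+\nabla[\Phi].$$
By analyticity, the $j$-th component of the left side equals $k_j+\vartheta(z)(P_j)$ everywhere, where $\vartheta$ is a closed real one-form on $\mathbb C$. This form is exact, so $\Phi$ extends to $\mathbb C$. Finally, $\mathcal M(0)<\infty$ gives $k=0$. This is (5). ∎
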